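\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{koro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\B}{\mathbb{B}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vr}{\operatorname{vr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bcite}[1]{\textbf{\cite{#1}}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\begin{document}

\begin{center}
{\Large\bf Projection-Volume Inequalities for\\ Minkowski Valuations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize {\bf Abstract.}
The Lutwak--Petty inequalities of Berg and Schuster for polars of Minkowski valuations generated by even, zonal measures are strengthened, in every dimension $n\ge3$, to sharp inequalities for the volume of the valuations themselves. This is based on the recent solution of Petty's conjecture and on a new fact: monotone Minkowski endomorphisms fixing the unit ball never decrease volume. The latter also answers a question on $L_p$ centroid bodies. In all sufficiently large dimensions, the stronger inequalities are proved for every even Minkowski valuation of degree $n-1$ intertwining rigid motions.
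\end{quote}

\section{Introduction}

Two affine isoperimetric inequalities for the projection body of a convex body go back to Petty \bcite{petty}. The first bounds the volume of the \emph{polar} projection body from above. It was extended by Lutwak \bcite{lut85} to mixed projection bodies, by Haberl and Schuster \bcite{HS} to Minkowski valuations generated by zonoids of revolution, and by Berg and Schuster \bcite{BS} to the polarizations of these valuations. Further polar inequalities were obtained in \bcite{HoS} and \bcite{HKS}, the latter after Milman and Yehudayoff \bcite{MY} had confirmed Lutwak's conjecture on affine quermassintegrals. All these results need a positivity assumption. In degree $n-1$ it says that the generating body is a zonoid.

The second inequality is stronger and bounds the volume of the projection body itself from below. It remained a conjecture until 2026 (see \bcite{chen,OAI}). For general Minkowski valuations of degree $n-1$, the only results on its analogue that we know of are the local ones initiated in \bcite{OMS}.

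In this article we remove the polarity from the main theorem of \bcite{BS} in all dimensions. In all large dimensions we also remove the restriction to zonoids.

\medskip

Throughout, $n\ge3$. We write $\mathcal K^n$ for the space of convex bodies in $\mathbb R^n$ and $\mathcal K^n_n$ for those with interior points. The support function, volume and polar of $K$ are $h(K,\cdot)$, $V_n(K)$ and $K^*$. The Euclidean unit ball is $\B$, and $\kappa_n=V_n(\B)$. Fix a pole $\bar e\in\Sp$. Let $L\ne\{o\}$ be an origin-symmetric convex body of revolution with axis $\bar e$, and let $L(u)$ be its rotated copy with axis $u\in\Sp$. Using mixed area measures, define
\begin{equation}\label{defphi}
h(\Phi^L(K_1,\dots,K_{n-1}),u)=\int_{\Sp}h(L(u),v)\,dS(K_1,\dots,K_{n-1},v).
\end{equation}
We abbreviate $\Phi^LK=\Phi^L(K,\dots,K)$ and $\Phi^L_iK=\Phi^L(K[i],\B[n-1-i])$. The segment $L=\frac12[-\bar e,\bar e]$ gives the (mixed) projection body operator $\Pi$.

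A non-trivial finite measure $\mu\ge0$ on $\Sp$ is \emph{zonal} if it is invariant under the rotations fixing $\bar e$. It is then discrete only if it is concentrated on $\{\pm\bar e\}$. An even, zonal $\mu$ generates the zonoid $Z^\mu$ with $h(Z^\mu,x)=\int|x\cdot v|\,d\mu(v)$, and we write $\Phi^\mu$ for $\Phi^{Z^\mu}$.

\begin{theorem}[\bcite{BS}]\label{thmBS}
Let $\mu$ be even and zonal. On $(\mathcal K^n_n)^{n-1}$, the product
$V_n(\Phi^{\mu}(K_1,\dots,K_{n-1})^*)\,V_n(K_1)\cdots V_n(K_{n-1})$
is maximal precisely for Euclidean balls if $\mu$ is not discrete, and precisely for homothetic ellipsoids if $\mu$ is discrete.
\end{theorem}

Petty's conjecture was settled in two recent preprints, by Chen, Feng, Li, Xi, and Xu for $n=3$ and by OpenAI for $n\ge4$.

\begin{theorem}[\bcite{chen,OAI}]\label{thmPetty}
If $K\in\mathcal K^n_n$, then $V_n(\Pi K)\ge\kappa_{n-1}^n\kappa_n^{2-n}V_n(K)^{n-1}$, with equality if and only if $K$ is an ellipsoid.
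\end{theorem}

Our first result shows that all the operators $\Phi^\mu$ satisfy this inequality and that the affine invariant case is the strongest.

\begin{theorem}\label{thmA}
Let $\mu$ be an even, zonal measure with $\mu(\Sp)=\frac12$. If $K_1,\dots,K_{n-1}\in\mathcal K^n_n$, then
\begin{equation}\label{ineqA}
V_n(\Phi^\mu(K_1,\dots,K_{n-1}))\ge V_n(\Pi(K_1,\dots,K_{n-1}))\ge\frac{\kappa_{n-1}^n}{\kappa_n^{n-2}}\prod_{i=1}^{n-1}V_n(K_i).
\end{equation}
If $\mu$ is not discrete, the outer terms are equal if and only if all $K_i$ are Euclidean balls. If $\mu$ is discrete, they are equal if and only if the $K_i$ are homothetic ellipsoids.
\end{theorem}

Theorem \ref{thmBS}, with its equality cases, follows from Theorem \ref{thmA} and the Blaschke--Santal\'o inequality $V_n(M)V_n(M^*)\le\kappa_n^2$ for origin-symmetric $M$.

The new part of (\ref{ineqA}) is the left inequality, which does not depend on Theorem \ref{thmPetty}. It is a case of a general principle. For a zonal probability measure $\mu$, define $\Psi^\mu:\mathcal K^n\to\mathcal K^n$ by the spherical convolution
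\[h(\Psi^\mu K,\cdot)=h(K,\cdot)\ast\mu.\]
By a theorem of Kiderlen \bcite{kid}, these maps include all monotone Minkowski endomorphisms that fix $\B$.

\begin{theorem}\label{thmB}
If $\mu$ is a zonal probability measure and $K\in\mathcal K^n$, then
\[V_n(\Psi^\mu K)\ge V_n(K).\]
If $\mu$ is not discrete and $K$ is of class $C^\infty_+$, equality holds if and only if $K$ is a Euclidean ball.
\end{theorem}

For even $\mu$, this strengthens the Blaschke--Santal\'o inequalities of Hofst\"atter and Schuster \bcite{HoS}. The proof combines a pointwise inequality for curvature functions with the Gauss curvature flow. For an earlier use of contracting flows to prove isoperimetric inequalities, see \bcite{and}.

Theorem \ref{thmB} also settles a problem left open in Section 5 of \bcite{BS}. For $p\ge1$, a star body $D$, and an even, zonal probability measure $\mu$, the $L_p$ centroid body and its generalization from \bcite{BS} are given by
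\[h(\Gamma_pD,u)^p=\frac1{V_n(D)}\int_D|u\cdot x|^p\,dx,\qquad h(\Gamma^\mu_pD,\cdot)^p=h(\Gamma_pD,\cdot)^p\ast\mu.\]

\begin{koro}\label{corC}
For all such $p$, $D$ and $\mu$, we have $V_n(\Gamma^\mu_pD)\ge V_n(\Gamma_pD)$.
\end{koro}

Hence the $L_p$ Busemann--Petty centroid inequality of Lutwak, Yang, and Zhang \bcite{LYZ} implies all the centroid inequalities of \bcite{BS}.

\medskip

Schuster \bcite{schu07} showed that every non-trivial, continuous, translation invariant and $\mathrm{SO}(n)$ equivariant even Minkowski valuation of degree $n-1$ has the form $\Phi^L$. Here $L$ need not be a zonoid; it may be a double cone, for example. The problem of extending Petty's polar inequality to such operators appears in \bcite{schu06}, and the non-polar problem is studied in \bcite{OMS}. Our last theorem solves both in large dimensions.

\begin{theorem}\label{thmD}
There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$ and all origin-symmetric convex bodies of revolution $L\ne\{o\}$. Among $K_1,\dots,K_{n-1}\in\mathcal K^n_n$, the ratio
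\[\frac{V_n(\Phi^L(K_1,\dots,K_{n-1}))}{V_n(K_1)\cdots V_n(K_{n-1})}\]
is minimized by Euclidean balls. If $L$ is not a segment, there are no other minimizers. If $L$ is a segment, the minimizers are the tuples of homothetic ellipsoids.
\end{theorem}

The proof uses no result of \bcite{OAI}, but it shares three ideas with that paper. Spherical measure is pushed forward by the gradient of a norm, the kernel is bounded below by a bilinear expression, and second harmonics are removed by a linear change of coordinates. The new difficulty is that this change of coordinates deforms the kernel in (\ref{defphi}) unless $L$ is a segment. We show that the deformation also produces a gain in volume, a relative entropy, which outweighs the error it causes.

An argument of the kind used by Lutwak \bcite{lut90} for $\Pi_i$ allows us to replace the volume of $K$ by an intrinsic volume in the lower degrees.

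\begin{koro}\label{corE}
Let $1\le i\le n-2$, and suppose that $L$ is a zonoid or that $n\ge n_0$. Among $K\in\mathcal K^n_n$, the ratio $V_n(\Phi^L_iK)^{i+1}/V_{i+1}(K)^{ni}$ is minimized precisely by Euclidean balls.
\end{koro}

We expect Theorem \ref{thmD} to be true for all $n\ge3$, but we have not proved this. Our $n_0$ is effective but very large. For $n<n_0$, our results cover only zonoids $L$.

\section{Background material}

We collect here the facts on mixed volumes, curvature functions and spherical harmonics that are needed later. General references are \bcite{schneider} and \bcite{groemer}.

Write $\vr(K)=(V_n(K)/\kappa_n)^{1/n}$ for the volume radius of $K$. For $K,M\in\mathcal K^n_n$, Minkowski's inequality states that
\begin{equation}\label{mink}
\int_{\Sp}h(M,u)\,dS_{n-1}(K,u)\ge n\kappa_n\vr(K)^{n-1}\vr(M),
\end{equation}
with equality if and only if $K$ and $M$ are homothetic. The \emph{mixed body} $M=[K_1,\dots,K_{n-1}]\in\mathcal K^n_n$ of $K_1,\dots,K_{n-1}\in\mathcal K^n_n$ is defined, up to translation, by $S_{n-1}(M,\cdot)=S(K_1,\dots,K_{n-1},\cdot)$. Thus $V_n(M)=V(K_1,\dots,K_{n-1},M)$, and the Aleksandrov--Fenchel inequality gives (see \bcite{lut86})
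\begin{equation}\label{mixedbody}
\Phi^L(K_1,\dots,K_{n-1})=\Phi^LM,\qquad V_n(M)^{n-1}\ge V_n(K_1)\cdots V_n(K_{n-1}).
\end{equation}
Equality holds if and only if all $K_i$ are homothetic to $M$.

Support functions are regarded as $1$-homogeneous functions on $\mathbb R^n$. A body $K$ is of class $C^\infty_+$ if $h=h(K,\cdot)$ is smooth on $\Sp$ and its Hessian $D^2h(u)$ is positive definite on $u^\perp$ for every $u\in\Sp$. The determinant of $D^2h(u)$ on $u^\perp$ is the \emph{curvature function} $f(K,u)$. For a smooth family $K_t$ of such bodies,
\begin{equation}\label{dvol}
\frac d{dt}V_n(K_t)=\int_{\Sp}\partial_th(K_t,u)\,f(K_t,u)\,du.
\end{equation}

\begin{theorem}[Tso \bcite{tso}]\label{thmTso}
Every $K$ of class $C^\infty_+$ is the initial body of a smooth family $K_t$, $0\le t<T$, of class $C^\infty_+$ such that $\partial_th(K_t,\cdot)=-1/f(K_t,\cdot)$ and $V_n(K_t)\to0$ as $t\to T$.
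\end{theorem}

For zonal $\mu$, let $\mu_u$ be the rotated copy of $\mu$ with pole $u$. Then $(F\ast\mu)(u)=\int F\,d\mu_u$. Convolution commutes with rotations and therefore preserves smoothness. By Fubini's theorem,
\begin{equation}\label{factor}
\Phi^\mu K=\Psi^{2\mu}\,\Pi K\qquad\text{if }\mu(\Sp)=\tfrac12.
\end{equation}
If $\mu$ is a probability measure, then $F\ast\mu$ is an average over $\theta\in[0,\pi]$ of the spherical means
\[R_\theta F(u)=\E_w\,F(\cos\theta\,u+\sin\theta\,w),\]
where $w$ is uniformly distributed on $\Sp\cap u^\perp$.

\medskip

From now on, $\sigma$ is the uniform probability measure on $\Sp$, and $\|\cdot\|_p$ and $\|\cdot\|=\|\cdot\|_2$ refer to $\sigma$. The letter $C$ denotes positive absolute constants, which are \emph{independent of $n$} and may change from line to line. By the divergence theorem, a smooth function $G$ on $\mathbb R^n\setminus\{o\}$ that is homogeneous of degree $d\ge0$ satisfies
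\begin{equation}\label{parts}
\int\partial_iG\,d\sigma=(n+d-1)\int x_iG\,d\sigma.
\end{equation}

Let $\pi_j$ be the orthogonal projection onto the space $\mathcal H_j$ of spherical harmonics of degree $j$. On $\mathcal H_j$ the spherical Laplacian $\Delta_S$ has the eigenvalue $-j(j+n-2)$. For scalar or vector valued $F$, put
\[\|F\|_\pm^2=\sum_{j\ge0}(1+j)^{\pm2}\|\pi_jF\|^2.\]
Multiplication by a coordinate $x_i$ is a contraction of $L^2$ that maps $\mathcal H_j$ into $\mathcal H_{j-1}\oplus\mathcal H_{j+1}$. Hence it has norm at most $C$ with respect to $\|\cdot\|_+$ and $\|\cdot\|_-$. By the dimension-free reverse H\"older inequality for spherical harmonics \bcite{duo}, polynomials $P,Q$ of degree at most $6$ satisfy
\begin{equation}\label{hyper}
\|P\|_4\le C\|P\|,\qquad\text{and hence}\qquad\big\||P||Q|\big\|\le C\|P\|\|Q\|.
\end{equation}
Summing over components extends the second inequality to vector and matrix valued polynomials.

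For a function $\phi$ on $(-1,1)$, let $T_\phi F(y)=\int\phi(x\cdot y)F(x)\,d\sigma(x)$. By the Funk--Hecke theorem, $T_\phi$ acts on $\mathcal H_j$ as multiplication by $\phi_j=\E\,\phi(s)P_j(s)$. Here $s$ is a coordinate of a uniform point of $\Sp$. The Legendre polynomial $P_j$ of dimension $n$ is given by Laplace's integral
\begin{equation}\label{laplace}
P_j(s)=\E_t\big(s+\mathrm i\,t\sqrt{1-s^2}\big)^j,
\end{equation}
where $t$ is a coordinate of a uniform point of $\mathbb S^{n-2}$. The density of $s$ is proportional to $(1-s^2)^{(n-3)/2}$. Consequently, for $n\ge20$ and $0\le r\le12$,
\begin{equation}\label{moments}
\E|s|\ge\frac1{C\sqrt n},\qquad\E\frac{|s|^r}{(1-s^2)^4}\le Cn^{-r/2},
\end{equation}
and the same holds for $t$.

\section{Minkowski endomorphisms}

In this section we compare the curvature functions of $K$ and $\Psi^\mu K$.

For even $n$, there is a short route to the inequality of Theorem \ref{thmB}. The mean $R_\theta$ is then the average of the rotations $\cos\theta\,I+\sin\theta\,J$ over all orthogonal complex structures $J$, so the Brunn--Minkowski inequality applies. In odd dimensions there are no complex structures. The following formula replaces them in all dimensions.

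Fix $u\in\Sp$ and put $c=\cos\theta$ and $s=\sin\theta$. For $w\in\Sp\cap u^\perp$, let
\[v=cu+sw,\qquad\hat w=cw-su,\qquad E=\{u,w\}^\perp.\]
Then $u^\perp=\mathbb Rw\oplus E$ and $v^\perp=\mathbb R\hat w\oplus E$. We write $\xi\in u^\perp$ as $\xi=\xi_ww+\xi'$ with $\xi'\in E$.

\begin{lem}\label{lemhess}
Let $h$ be smooth and $1$-homogeneous on $\mathbb R^n\setminus\{o\}$. Put $H=D^2h(v)$ and $q=c(1-s^2/2)$. Then, for $\xi\in u^\perp$,
\[D^2R_\theta h(u)(\xi,\xi)=\E_w\big[\xi_w^2H(\hat w,\hat w)+2q\,\xi_wH(\hat w,\xi')+c^2H(\xi',\xi')+s^2\xi_w^2\tr_EH\big].\]
\end{lem}

\noindent{\it Proof.} Assume $|\xi|=1$, and let $\vartheta_t$ be the rotation through the angle $t$ in the plane of $u$ and $\xi$ that moves $u$ towards $\xi$. The left side equals the value at $t=0$ of $(\frac{d^2}{dt^2}+1)\,\E_wh(\vartheta_tv)$. At $t=0$, the first derivative of $\vartheta_tv$ is $\xi_w\hat w+c\xi'$ and the second is $-cu-s\xi_w\xi$. Since $h(v)=\nabla h(v)\cdot v$, we obtain
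\begin{equation}\label{hess1}
D^2R_\theta h(u)(\xi,\xi)=\E_w\big[H(\xi_w\hat w+c\xi',\xi_w\hat w+c\xi')+s\nabla h(v)\cdot(w-\xi_w\xi)\big].
\end{equation}

For a unit vector $e\perp u,\xi$, the field $w\mapsto\xi_we-(w\cdot e)\xi$ generates rotations of $\Sp\cap u^\perp$. The derivative of $\xi_w\partial_eh(v)$ along this field therefore has mean zero, that is,
\[\E_w\,(w\cdot e)\,\partial_eh(v)=s\,\E_w\,\xi_wH\big(e,\xi_we-(w\cdot e)\xi\big).\]
Summing over an orthonormal basis of $\{u,\xi\}^\perp$ gives
\begin{align*}
\E_w\,\nabla h(v)\cdot(w-\xi_w\xi)&=s\,\E_w\big[\xi_w^2\tr_{u^\perp}H-\xi_wH(w,\xi)\big]\\
&=s\,\E_w\big[\xi_w^2\tr_EH-\xi_wH(w,\xi')\big].
\end{align*}
Finally, $w=sv+c\hat w$ and $Hv=o$, so $H(w,\xi')=cH(\hat w,\xi')$. Substituting into (\ref{hess1}) proves the lemma. \qed

\begin{prop}\label{propcurv}
Let $\mu$ be a zonal probability measure. If $K$ is of class $C^\infty_+$, then so is $\Psi^\mu K$, and
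\[\log f(\Psi^\mu K,\cdot)\ge\big(\log f(K,\cdot)\big)\ast\mu.\]
\end{prop}

\noindent{\it Proof.} Put $h=h(K,\cdot)$ and $f=f(K,\cdot)$. Let $B$ be a positive definite operator on $u^\perp$ with $\det B=1$. With respect to $u^\perp=\mathbb Rw\oplus E$ and $v^\perp=\mathbb R\hat w\oplus E$, respectively, write
\[B=\begin{pmatrix}b&p^{T}\\p&B'\end{pmatrix},\qquad B_w=\begin{pmatrix}b&q\,p^{T}\\q\,p&c^2B'+s^2bI\end{pmatrix}.\]
Applying Lemma \ref{lemhess} to the eigenvectors of $B$ yields
\[\tr\big(B\,D^2R_\theta h(u)\big)=\E_w\tr(B_wH).\]
Since $q^2\le c^2$, the Schur complement of $b$ in $B_w$ is at least $c^2(B'-pp^T/b)+s^2bI$. Hence $B_w$ is positive definite. As $\det(B'-pp^T/b)=1/b$ and $\log\det$ is concave,
\[\det B_w\ge b\cdot b^{-c^2}\cdot b^{(n-2)s^2}=b^{(n-1)s^2}.\]
The arithmetic--geometric mean inequality now gives $\tr(B_wH)\ge(n-1)\,b^{s^2}f(v)^{1/(n-1)}$. Moreover,
\[\E_w\log b=\E_w\log(w\cdot Bw)\ge\E_w\,w\cdot(\log B)w=0.\]
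Averaging over $w$ and $\theta$ and using Jensen's inequality, we arrive at
\[\frac1{n-1}\tr\big(B\,D^2(h\ast\mu)(u)\big)\ge\exp\Big(\frac{((\log f)\ast\mu)(u)}{n-1}\Big).\]
Since this holds for every $B$, the form $D^2(h\ast\mu)(u)$ is positive definite on $u^\perp$. The infimum of the left side over $B$ is then $f(\Psi^\mu K,u)^{1/(n-1)}$. \qed

\section{Norms and bodies of revolution}

This section contains the estimates needed for Theorem \ref{thmD}. We assume $n\ge20$ and put
\[\eta(F)=\|\pi_3F\|+\tfrac1n\|F\|_-.\]

Let $g$ be a norm on $\mathbb R^n$ with $\int g\,d\sigma=1$. We associate with it
\[\xi(x)=\nabla g(x)-x\quad(\text{a.e. }x\in\Sp),\qquad\delta=1-\Big(\int g^{-n}\,d\sigma\Big)^{-1/n}.\]
The unit ball of $g$ has volume radius $1/(1-\delta)$. By Jensen's inequality $0\le\delta<1$, and $\delta=0$ only for the Euclidean norm.

\begin{lem}\label{lemnorm}
\emph{(a)} For every such norm, $\|\xi\|_-^2\le Cn\delta$.

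\noindent\emph{(b)} If $\pi_1\xi=0$, then, with $\varepsilon_n=C(\log n)^{-1/4}$,
\[\frac1n\sum_{i=1}^n\eta(\xi_i)^2\le\varepsilon_n\delta\qquad\text{and}\qquad\max_i\eta(\xi_i)^2\le\varepsilon_n.\]
\end{lem}

\noindent{\it Proof.} We may assume $\delta>0$. Let $\nabla_S$ be the spherical gradient, so that $\xi=(g-1)x+\nabla_Sg$. For $Y\in\mathcal H_j$, the field $Yx+\nabla_SY$ has components in $\mathcal H_{j-1}\oplus\mathcal H_{j+1}$. Its squared norm is $(1+j(j+n-2))\|Y\|^2\le n(1+j)^2\|Y\|^2$. Hence
\begin{equation}\label{xig}
\|\xi\|_-^2\le Cn\|g-1\|^2,\qquad\|\pi_3\xi\|^2\le Cn\big(\|\pi_2g\|^2+\|\pi_4g\|^2\big).
\end{equation}

(a) Let $p=\min\{n,1/\delta\}$. The convex function $\psi(t)=t^{-p}-1+p(t-1)$ vanishes to second order at $1$, and $\psi''\ge p^2/4$ on $(0,1+1/p]$. Thus $8\psi(t)\ge p\min\{p(t-1)^2,|t-1|\}$. If $\delta\le\frac12$, then $\int\psi(g)\,d\sigma\le(1-\delta)^{-p}-1\le Cp\delta$, and so
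\begin{equation}\label{minest}
\int\min\{p(g-1)^2,|g-1|\}\,d\sigma\le C\delta.
\end{equation}
For $\delta>\frac12$, this holds because $\|g-1\|_1\le2$. It follows that
\begin{equation}\label{l1}
\|g-1\|_1\le C\big(\delta+\sqrt{\delta/p}\,\big)\le C\big(\delta+\sqrt{\delta/n}\,\big).
\end{equation}

By convexity, $\Delta_Sg+(n-1)g$ is a non-negative measure. Integrate $F=(g-2)_+$ against it, and apply the Poincar\'e inequality for even functions. This gives
\[2n\big(\|F\|^2-\|F\|_1^2\big)\le\|\nabla_SF\|^2\le(n-1)\int Fg\,d\sigma=(n-1)\big(\|F\|^2+2\|F\|_1\big).\]
Since $\|F\|_1\le1$, we get $\|F\|^2\le4\|F\|_1$. On $\{g\le2\}$, the integrand in (\ref{minest}) is at least $(g-1)^2$. On $\{g>2\}$, it equals $F+1$, while $(g-1)^2\le2F^2+2$. Consequently,
\begin{equation}\label{l2}
\|g-1\|^2\le C\delta,
\end{equation}
and (a) follows from (\ref{xig}).

\smallskip
(b) The hypothesis means that $\int x\otimes\nabla g\,d\sigma=I/n$. Let $b=g(e)\ge1$ be the maximum of $g$ on $\Sp$, so that $|\nabla g|\le b$. We first show that
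\begin{equation}\label{lip}
\varrho:=b/\sqrt n\le C(\log n)^{-1/2}.
\end{equation}
Write a standard Gaussian vector as $X=X'+\gamma e$ with $X'\perp e$. The function $\omega(t)=\E\,g(X'+te)$ is even and convex. It satisfies $\omega(t)\ge b|t|$ and $\omega(0)\le\E\,g(X)=\E|X|\le\sqrt n$. By convexity, $\gamma\,\partial_eg(X)\ge g(X)-g(X')$. Therefore
\[\frac1{\sqrt n}\ge\frac{\E|X|}n=\E\,\gamma\,\partial_eg(X)\ge\E\,\omega(\gamma)-\omega(0)\ge\E\big(b|\gamma|-\sqrt n\big)_+\ge\sqrt n\;\mathbb P\big(|\gamma|\ge2/\varrho\big).\]
This proves (\ref{lip}).

By (\ref{hyper}), duality and H\"older's inequality,
\[\|\pi_2g\|^2+\|\pi_4g\|^2\le C\|g-1\|_{4/3}^2\le C\|g-1\|_1\|g-1\|.\]
Also $\|\xi\|^2=\|\nabla g\|^2-1\le b^2$. Using (\ref{xig}), (\ref{l1}) and (\ref{l2}), we conclude that
\[\tfrac1n\|\pi_3\xi\|^2\le\min\big\{\varrho^2,\;C\delta(\sqrt\delta+n^{-1/2})\big\}\le C\sqrt\varrho\,\delta.\]
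In the last step we use the first bound if $\delta\ge\varrho$, and the second bound together with $n^{-1/2}\le\varrho$ otherwise. With (a) and (\ref{lip}), this gives the first claim.

For the second claim, let $Q$ be a homogeneous harmonic cubic with $\|Q\|=1$, and suppose for the moment that $g$ is smooth. By Green's formula,
\[3(n+1)\int Q\,\partial_ig\,d\sigma=\int D^2g(e_i,\nabla Q)\,d\sigma.\]
By (\ref{parts}), we have $\int\partial_i^2g\,d\sigma=(n-1)\int x_i\partial_ig\,d\sigma$ and
\[\int D^2g(\nabla Q,\nabla Q)\,d\sigma=\int\nabla g\cdot W\,d\sigma,\qquad W=3(n+3)Q\nabla Q-D^2Q\,\nabla Q.\]
Since $D^2g$ is positive semi-definite, the Cauchy--Schwarz inequality yields
\[9(n+1)^2\Big(\int Q\,\partial_ig\,d\sigma\Big)^2\le(n-1)\int x_i\partial_ig\,d\sigma\int\nabla g\cdot W\,d\sigma.\]
This involves only first derivatives of $g$, so it extends to all norms by approximation. Now $\|\nabla Q\|^2=3(n+4)$ and $\|D^2Q\|^2=6(n+2)(n+4)$. Hence $\|W\|\le Cn^{3/2}$ by (\ref{hyper}), and the right side is at most $b\|W\|\le C\varrho n^2$. Thus $\|\pi_3\xi_i\|^2\le C\varrho$. Since also $\|\xi_i\|_-\le b$, the second claim follows from (\ref{lip}). \qed

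Part (a) gives a lower bound for the volume of a body that contains a perturbed sphere.

\begin{lem}\label{lemvol}
Let $M\in\mathcal K^n_n$ be origin-symmetric, and let $\zeta:\Sp\to\mathbb R^n$ be measurable. If $y+\zeta(y)\in M$ for almost all $y\in\Sp$ and $\int y\cdot\zeta(y)\,d\sigma(y)=0$, then
\[\vr(M)\ge1-Cn\|\zeta\|_+^2.\]
\end{lem}

\noindent{\it Proof.} Write $M=\{g\le r\}$, where $g$ is a norm of mean $1$. Then $\vr(M)=r/(1-\delta)$. Integrating $r\ge g(y+\zeta(y))\ge\nabla g(y)\cdot(y+\zeta(y))$ and using Lemma \ref{lemnorm}(a), we get
\[r\ge1+\int\xi\cdot\zeta\,d\sigma\ge1-\|\xi\|_-\|\zeta\|_+\ge1-\sqrt{\delta\tau},\qquad\tau=Cn\|\zeta\|_+^2.\]
We may assume $\tau\le1$. Then $1-\sqrt{\delta\tau}\ge\sqrt{(1-\delta)(1-\tau)}\ge(1-\delta)(1-\tau)$. \qed

We turn to the generating body $L$, which we normalize by $\int h(L,\cdot)\,d\sigma=1$. Its meridian section is a planar convex set $L_0$, symmetric about both coordinate axes, where the first axis is that of $\bar e$. Put $|x\wedge y|^2=|x|^2|y|^2-(x\cdot y)^2$ and
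\begin{equation}\label{kernel}
k(x,y)=\max\{\alpha\,x\cdot y+\beta\,|x\wedge y|:(\alpha,\beta)\in L_0\}.
\end{equation}
Then $k$ is symmetric, and $k(x,u)=h(L(u),x)$ for $u\in\Sp$.

For $0<|s|<1$, choose a point $(\alpha(s),\beta(s))\in L_0$ with outer normal $(s,\sqrt{1-s^2})$, in such a way that $\alpha$ is odd and $\beta$ is even. On $(0,1)$ both functions are non-negative, $\alpha$ is non-decreasing, and $\beta$ is non-increasing. Put
\[\varphi(s)=\frac{\beta(s)}{\sqrt{1-s^2}},\qquad m=\E\,s\alpha(s).\]
By our normalization, $1-m=\E\sqrt{1-s^2}\,\beta(s)$. So $0\le m\le1$, and $m=1$ if and only if $L$ is a segment. By rotational symmetry, there is a number $\gamma$ such that
\begin{equation}\label{lowdeg}
(T_\alpha x_i)(y)=my_i,\qquad T_\varphi(x_ix_j)(y)=\frac{1-m}{n-1}\,\delta_{ij}+\gamma\,y_iy_j.
\end{equation}

\begin{lem}\label{lemmult}
If $F\in L^2(\sigma)$ is odd and $\pi_1F=0$, then, for all indices $a,b$,
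\[\|T_\alpha F\|_+\le\frac{C\sqrt m}n\,\eta(F),\qquad\|y_a\,T_\varphi(x_bF)\|_+\le\frac{C(1-m)}{n^2}\,\eta(F).\]
\end{lem}

\noindent{\it Proof.} Let $2\le l\le6$ and $j\ge l$. The modulus $r$ of $s+\mathrm it\sqrt{1-s^2}$ satisfies $r\le|s|+|t|$ and $1-r^2=(1-s^2)(1-t^2)$. Since $(1+j)^2r^{j-l}\le C(1-r^2)^{-2}$, it follows from (\ref{laplace}) and (\ref{moments}) that
\begin{equation}\label{legendre}
(1+j)^2|P_j(s)|\le C\,\frac{|s|^l+n^{-l/2}}{(1-s^2)^2}.
\end{equation}

The normalization of $L$ gives $\sup|\alpha|\le1/\E|s|$, and Chebyshev's integral inequality gives $\E|\alpha|\,\E|s|\le m$. Hence $\E\alpha^2\le Cnm$. The function $\sqrt{1-s^2}\,\beta(s)$ is non-increasing in $|s|$, whereas $(1-s^2)^{-3}(|s|^l+n^{-l/2})$ is non-decreasing. We combine (\ref{legendre}) and (\ref{moments}) with the Cauchy--Schwarz inequality for $\alpha$, and with Chebyshev's inequality for $\varphi$. This yields
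\[(1+j)^2|\alpha_j|\le C\sqrt{nm}\;n^{-l/2},\qquad(1+j)^2|\varphi_j|\le C(1-m)\,n^{-l/2}.\]
The first claim follows by taking $l=3$ for $j=3$ and $l=5$ for $j\ge5$.

The function $G=x_bF$ is even, has mean zero, and satisfies $\|G\|_-\le C\|F\|_-$. Since $\|x_b\|=n^{-1/2}$, inequality (\ref{hyper}) gives
\[\|\pi_2G\|\le Cn^{-1/2}\|\pi_3F\|,\qquad\|\pi_4G\|\le Cn^{-1/2}\|F\|_-.\]
We take $l=2,4,6$ for the degrees $j=2$, $j=4$ and $j\ge6$, and use (\ref{hyper}) once more in the first two cases. The result is
\[\|y_aT_\varphi G\|_+\le C(1-m)\big(n^{-3/2}\|\pi_2G\|+n^{-5/2}\|\pi_4G\|+n^{-3}\|G\|_-\big).\]
This implies the second claim. \qed

\section{Proof of the main results}

We begin with Theorem \ref{thmB} and its consequences, and then turn to general bodies of revolution.

\medskip
\noindent{\it Proof of Theorem \ref{thmB}.} By continuity, we may assume that $K$ is of class $C^\infty_+$. Let $K_t$ be the flow from Theorem \ref{thmTso}, and put $f_t=f(K_t,\cdot)$. By Jensen's inequality and Proposition \ref{propcurv},
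\begin{equation}\label{speed}
f_t^{-1}\ast\mu\ge\exp\big(-(\log f_t)\ast\mu\big)\ge\frac1{f(\Psi^\mu K_t,\cdot)}.
\end{equation}
Let $d(t)=V_n(\Psi^\mu K_t)-V_n(K_t)$. Then (\ref{dvol}) gives
\[d'(t)=\int_{\Sp}\big[1-(f_t^{-1}\ast\mu)(u)\,f(\Psi^\mu K_t,u)\big]\,du\le0.\]
Since $d(t)\ge-V_n(K_t)\to0$ as $t\to T$, we have $d\ge0$ on $[0,T)$. For $t=0$ this is the desired inequality.

If $d(0)=0$, then $d$ vanishes identically, so equality holds throughout (\ref{speed}) at $t=0$. Thus $f_0$ is constant on the support of $\mu_u$ for every $u$. If $\mu$ is not discrete, there is $\theta\in(0,\pi)$ such that $f_0$ is constant on every subsphere of geodesic radius $\theta$. Any two sufficiently close points lie on such a subsphere. Hence $f_0$ is constant, and $K$ is a ball by Minkowski's uniqueness theorem. Conversely, $\Psi^\mu$ maps each ball to a translate of itself. \qed

\noindent{\it Proof of Corollary \ref{corC}.} By Jensen's inequality, $h(\Gamma_pD,\cdot)^p\ast\mu\ge(h(\Gamma_pD,\cdot)\ast\mu)^p$. Hence $\Gamma^\mu_pD\supseteq\Psi^\mu\Gamma_pD$, and Theorem \ref{thmB} applies. \qed

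\noindent{\it Proof of Theorem \ref{thmA}.} Let $M=[K_1,\dots,K_{n-1}]$. By (\ref{factor}) and Theorem \ref{thmB}, $V_n(\Phi^\mu M)\ge V_n(\Pi M)$. Together with Theorem \ref{thmPetty} and (\ref{mixedbody}), this gives (\ref{ineqA}).

If the outer terms are equal, then $M$ is an ellipsoid and all $K_i$ are homothetic to it. In particular, $\Pi M$ is an ellipsoid and thus of class $C^\infty_+$. If $\mu$ is not discrete, Theorem \ref{thmB} shows that $\Pi M$ is a ball, and hence so is the ellipsoid $M$. Conversely, balls give equality because $\Phi^\mu\B=\Pi\B$. For discrete $\mu$ we have $\Phi^\mu=\Pi$, so homothetic ellipsoids give equality as well. \qed

\noindent{\it Proof of Theorem \ref{thmD}.} We normalize $L$ as in Section 4, so that $\Phi^L\B=n\kappa_n\B$. By (\ref{mixedbody}), it suffices to prove
\begin{equation}\label{goal}
\vr(\Phi^LK)\ge n\kappa_n\vr(K)^{n-1},\qquad K\in\mathcal K^n_n,
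\end{equation}
and to determine the cases of equality.

\smallskip
\emph{Step 1: An auxiliary body.} The body $Z=\Phi^LK$ is origin-symmetric. It has interior points, since $S_{n-1}(K,\cdot)$ is not concentrated on a proper subspace. We put $Z$ into the classical $\ell$-position: choose $A\in\mathrm{SL}(n)$ minimizing the $\sigma$-mean of the norm $g$ with unit ball $AZ$, and then rescale $A$ so that this mean is $1$. The first order condition for the minimum is
\[\int x\otimes\nabla g\,d\sigma=I/n,\qquad\text{that is,}\qquad\pi_1\xi=0.\]
This condition persists if $A$ is multiplied from the left by an orthogonal map. In suitable orthonormal coordinates we may therefore assume that $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with all $\lambda_i>0$.

Define an origin-symmetric convex body $Y$ by
\[h(Y,v)=\int k(A\nabla g(x),v)\,d\sigma(x).\]
It has interior points, because $\nabla g$ is not concentrated on a proper subspace. Since $h(Z,A\nabla g(x))=h(AZ,\nabla g(x))=1$ almost everywhere, Fubini's theorem and (\ref{mink}) give
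\begin{equation}\label{KY}
1=\int_{\Sp}h(Y,v)\,dS_{n-1}(K,v)\ge n\kappa_n\vr(K)^{n-1}\vr(Y).
\end{equation}
Moreover, $\vr(Z)\vr(Y)=\vr(AZ)\vr(A^{-1}Y)=\vr(A^{-1}Y)/(1-\delta)$. Hence (\ref{goal}) follows once we show that
\begin{equation}\label{goal2}
\vr(A^{-1}Y)\ge1-\delta.
\end{equation}

\emph{Step 2: Points of $A^{-1}Y$.} Fix $\chi\in\{0,1\}$, to be chosen later. Let $x,y\in\Sp$ with $s=x\cdot y$ and $0<|s|<1$. By the symmetry of $L_0$, it contains the point $(\chi\alpha(s),\beta(s))$. The Cauchy--Schwarz inequality for bivectors gives, for $a,v\in\mathbb R^n$,
\[\sqrt{1-s^2}\;|Aa\wedge A^{-1}v|\ge\langle Aa\wedge A^{-1}v,x\wedge y\rangle=\sum_{i\ne j}\frac{\lambda_i}{\lambda_j}\,a_iv_j(x_iy_j-x_jy_i).\]
Thus, by (\ref{kernel}),
\[k(Aa,A^{-1}v)\ge\chi\alpha(s)\,a\cdot v+\varphi(s)\sum_{i\ne j}\frac{\lambda_i}{\lambda_j}\,a_iv_j(x_iy_j-x_jy_i).\]
Put $a=\nabla g(x)$ and integrate over $x$. We find that $h(A^{-1}Y,v)\ge z(y)\cdot v$ for all $v$, that is, $z(y)\in A^{-1}Y$, where
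\[z_j=\chi\,T_\alpha\partial_jg+\sum_{i:\,i\ne j}\frac{\lambda_i}{\lambda_j}\,U_{ij}\partial_ig,\qquad U_{ij}F=y_jT_\varphi(x_iF)-y_iT_\varphi(x_jF).\]
By (\ref{lowdeg}), $U_{ij}x_i=\frac{1-m}{n-1}y_j$ for $i\ne j$. Writing $\nabla g=x+\xi$, we therefore have $z_j=d_j(y_j+\zeta_j)$, where
\[d_j=\chi m+(1-m)\ell_j,\qquad\ell_j=\frac1{n-1}\sum_{i:\,i\ne j}\frac{\lambda_i}{\lambda_j},\]
\[\zeta_j=\frac1{d_j}\Big(\chi\,T_\alpha\xi_j+\sum_{i:\,i\ne j}\frac{\lambda_i}{\lambda_j}\,U_{ij}\xi_i\Big).\]
We will take $\chi=0$ only when $m<\frac12$, so that always $d_j>0$.

Since $T_\alpha$ and $T_\varphi$ are self-adjoint, (\ref{lowdeg}) and $\pi_1\xi=0$ give
\[\int y_jT_\alpha\xi_j\,d\sigma=m\int x_j\xi_j\,d\sigma=0,\qquad\int y_jU_{ij}\xi_i\,d\sigma=\frac{1-m}{n-1}\int x_i\xi_i\,d\sigma=0.\]
So $\int y\cdot\zeta\,d\sigma=0$. Applying Lemma \ref{lemvol} to $\operatorname{diag}(d_1,\dots,d_n)^{-1}A^{-1}Y$, we obtain
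\begin{equation}\label{volY}
\vr(A^{-1}Y)\ge(d_1\cdots d_n)^{1/n}\big(1-Cn\|\zeta\|_+^2\big).
\end{equation}

To estimate $\zeta$, put $\eta_i=\eta(\xi_i)$ and introduce the weights
\[w_{jj}=\frac{\chi m}{d_j},\qquad w_{ij}=\frac{(1-m)\lambda_i}{(n-1)\lambda_jd_j}\quad(i\ne j),\qquad W_i=\sum_jw_{ij}.\]
They satisfy $\sum_iw_{ij}=1$ for each $j$. By Lemma \ref{lemmult},
\[\|\zeta_j\|_+\le\frac Cn\Big(\frac{\chi\sqrt m}{d_j}\,\eta_j+\sum_iw_{ij}\eta_i\Big).\]
Squaring, and using Jensen's inequality and $\chi m\le d_j$, we get
\begin{equation}\label{zeta}
n\|\zeta\|_+^2\le\frac Cn\sum_i\eta_i^2\Big(\frac\chi{d_i}+W_i\Big).
\end{equation}
Let $p_i=\lambda_i/(\lambda_1+\dots+\lambda_n)$. We distinguish two cases.

\smallskip
\emph{Step 3: The case $m\ge\frac12$ or $\max_ip_i\le\frac56$.} We take $\chi=1$ and first show that
\begin{equation}\label{dW}
1/d_i\le2+48W_i.
\end{equation}
This is clear if $m\ge\frac12$. If $m<\frac12$, then $1/d_i\le2/\ell_i=2(n-1)p_i/(1-p_i)\le12np_i$. On the other hand, for $j\ne i$,
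\[w_{ij}=\frac{(1-m)p_i}{(n-1)mp_j+(1-m)(1-p_j)}\ge\frac{p_i}{np_j+1}.\]
By the Cauchy--Schwarz inequality, $W_i\ge p_i(n-1)^2/(2n-1)\ge np_i/4$. This proves (\ref{dW}).

Let $\bar w_{jj}=m$ and $\bar w_{ij}=\frac{1-m}{n-1}$ for $i\ne j$. The matrix $\bar w$ is doubly stochastic, and $w_{ij}=\bar w_{ij}\lambda_i/(\lambda_jd_j)$ for all $i,j$. Put
\[\Delta=\frac1n\sum_{i,j}\big(\sqrt{w_{ij}}-\sqrt{\bar w_{ij}}\,\big)^2\in[0,2].\]
Since $\log t\ge2(1-t^{-1/2})$, the first factor in (\ref{volY}) satisfies
\begin{equation}\label{gain}
\frac1n\sum_j\log d_j=\frac1n\sum_{i,j}\bar w_{ij}\log\frac{\lambda_jd_j}{\lambda_i}\ge\frac2n\sum_{i,j}\big(\bar w_{ij}-\sqrt{\bar w_{ij}w_{ij}}\,\big)=\Delta.
\end{equation}
For the second factor, note that $w_{ij}\le2\bar w_{ij}+2(\sqrt{w_{ij}}-\sqrt{\bar w_{ij}})^2$. Hence (\ref{zeta}), (\ref{dW}) and Lemma \ref{lemnorm}(b) yield
\[n\|\zeta\|_+^2\le C\Big(\frac1n\sum_i\eta_i^2+\Delta\max_i\eta_i^2\Big)\le C\varepsilon_n(\delta+\Delta).\]
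Since $\varepsilon_n\to0$, we may choose $n_0$ so large that the term $Cn\|\zeta\|_+^2$ in (\ref{volY}) is at most $(\delta+\Delta)/6$. Using (\ref{gain}) and $1+\Delta\le3$, we conclude that
\begin{equation}\label{stable}
\vr(A^{-1}Y)\ge(1+\Delta)\Big(1-\frac{\delta+\Delta}6\Big)\ge1-\delta+\frac{\delta+\Delta}2.
\end{equation}

\emph{Step 4: The case $m<\frac12$ and $\max_ip_i>\frac56$.} We take $\chi=0$. Since $\sum_iW_i=n$, it follows from (\ref{zeta}) and Lemma \ref{lemnorm}(b) that $n\|\zeta\|_+^2\le C\varepsilon_n$. For large $n_0$, the second factor in (\ref{volY}) is thus at least $\frac56$.

The $\ell_j$ depend only on the ratios of the $\lambda_i$. To estimate them we may assume, after relabeling, that $\lambda_2+\dots+\lambda_n=n-1$ and $\lambda_1=(n-1)\Lambda$ with $\Lambda>5$. Then $\ell_1=1/\lambda_1$ and $\ell_j\ge\Lambda/\lambda_j$ for $j\ge2$. Since $\lambda_2\cdots\lambda_n\le1$, we get, for large $n_0$,
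\[\ell_1\cdots\ell_n\ge\frac{\Lambda^{n-2}}{n-1}\ge4^n.\]
As $d_j\ge\ell_j/2$, inequality (\ref{volY}) gives $\vr(A^{-1}Y)\ge\frac53$. This completes the proof of (\ref{goal2}), and hence of (\ref{goal}).

\smallskip
\emph{Step 5: Equality.} Suppose that equality holds in (\ref{goal}). Then it holds in (\ref{KY}) and (\ref{goal2}). Thus $K$ is homothetic to $Y$, we are in the case of Step 3, and $\delta=\Delta=0$ by (\ref{stable}). In particular, $\nabla g(x)=x$ on $\Sp$.

If $L$ is not a segment, then $m<1$, and $\Delta=0$ gives $\lambda_i=\lambda_jd_j$ for all $i\ne j$. Since $n\ge3$, all $\lambda_i$ are equal. So $Y$ is rotation invariant, and $K$ is a ball. If $L$ is a segment, then $k(x,y)$ is a multiple of $|x\cdot y|$. So $Y$ is a dilate of $A\B$, and $K$ is an ellipsoid.

Conversely, balls give equality in (\ref{goal}). If $L$ is a segment, so do all ellipsoids, by the affine invariance of $V_n(\Pi K)/V_n(K)^{n-1}$. \qed

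\noindent{\it Proof of Corollary \ref{corE}.} Let $M=[K[i],\B[n-1-i]]$, so that $\Phi^L_iK=\Phi^LM$. Write $Q(K)=V(K[i+1],\B[n-1-i])$, which is a constant multiple of $V_{i+1}(K)$. By the Aleksandrov--Fenchel inequality,
\[V_n(M)^{i+1}=V(K[i],M,\B[n-1-i])^{i+1}\ge Q(K)^i\,Q(M)\ge Q(K)^i\,\kappa_n\vr(M)^{i+1}.\]
Hence $\vr(M)^{n-1}\ge(Q(K)/\kappa_n)^{i/(i+1)}$, with equality for balls. Applying Theorem \ref{thmA} or Theorem \ref{thmD} to $M$ shows that balls are minimizers.

For any minimizer $K$, equality holds in the last displayed inequality. Since $i+1<n$, this forces $M$ to be a ball. Then $S_i(K,\cdot)$ is a multiple of $\sigma$, and $K$ is a ball by the Aleksandrov--Fenchel--Jessen theorem. \qed

\end{document}
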